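\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\sm}{\setminus}
\newcommand{\se}{\subseteq}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\wh}{\widehat}

\begin{document}
\title{Infinitely connected gammoids and planar matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
A matroid is infinitely connected if it has no $k$--separation for any integer $k$. We construct an infinite strict gammoid with this property, answering a question of Afzali, Law and M\"uller. We also construct an infinite planar matroid with this property, which solves a problem of Bruhn and Wollan within the class of tame matroids. Both come from one explicit system of intervals.

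The gammoid rests on a new criterion: the matchable sets of a countable bipartite graph form a matroid whenever the circuits are compact in some Hausdorff topology. As an application, we show that the matroid intersection conjecture fails for two countable transversal matroids.
\end{abstract}

\section{Introduction}

Soon after Bruhn et al.\ \cite{BDKPW} axiomatized infinite matroids with duality, Bruhn and Wollan \cite{BW} extended Tutte connectivity to them. A finite matroid can be free of $k$--separations for all $k$ only because it is too small to have any. Bruhn and Wollan therefore posed the problem of finding an \emph{infinite} matroid that is infinitely connected. Such a matroid has no finite circuit or cocircuit, so it is neither finitary nor cofinitary.

To our knowledge, the only examples so far come from uniform matroids of infinite rank and corank. Bowler and Geschke \cite{BG} obtained these from a form of Martin's axiom, and a recent preprint \cite{OAI} obtains them in ZFC. They are built by transfinite recursions of length continuum. Moreover, they are not \emph{tame}, that is, some circuit meets some cocircuit in an infinite set. This puts them outside the theories of graphic and of regular infinite matroids \cite{BCC,BCex}. It leaves open whether infinite connectivity can occur in matroids that arise from matchings, linkages or graphs.

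Afzali, Law and M\"uller \cite{ALM} asked whether it can occur in a gammoid. They showed that the linkable sets of a digraph with exits (a \emph{dimaze}) form a matroid if there is no alternating comb, and that the matchable sets of a tree do so too. But they also showed that an infinite dimaze without alternating combs never gives an infinitely connected matroid. An example thus requires another way of verifying the maximality axiom (IM). We use the following.

\begin{mainthm}\label{thm:compact}
Let $H$ be a countable bipartite graph with left class $L$. Suppose that $L$ has a Hausdorff topology in which every minimal non-matchable set is compact. Then the matchable subsets of $L$ are the independent sets of a matroid.
\end{mainthm}

With the discrete topology, this is the finitary case. The theorem also contains the countable case of the tree theorem of \cite{ALM}, and it leads to a counterexample to the conjecture made there about (IM). Our main use for it is to answer the question above.

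\begin{mainthm}\label{thm:gammoid}
There is a countably infinite strict gammoid that is infinitely connected. It is also a transversal matroid.
\end{mainthm}

The dimaze is easy to describe. Its vertices are the intervals
\[
\Big[\frac{5i-3}{5^{n+1}},\,\frac{5i+3}{5^{n+1}}\Big],\qquad n\ge 1,\quad 0<i<5^n,
\]
and the exits are those with $i$ odd. An edge leads from a non-exit to an exit if the two intervals meet and neither contains the other. The underlying graph is modelled on the layered wheels of Sintiari and Trotignon \cite{ST}, which have large tree-width but no induced theta. In our graph, each level supplies a new path across $[0,1]$, which gives the connectivity. But infinitely many such paths cannot be used together without creating so many chords that no circuit survives among them.

The same graph gives a tame example, of a very restricted kind. A matroid is \emph{planar} if it is tame and each of its finite minors is the cycle matroid of a planar graph.

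\begin{mainthm}\label{thm:planar}
There is a countably infinite planar matroid that is infinitely connected.
\end{mainthm}

This matroid and its dual are graphic in the sense of \cite{BCC}, and they are thin sums representable over every field by \cite{BCex}. The theorem also gives a negative answer to Problem 5.4 of \cite{OP}, which asks whether a circuit and a cocircuit of a tame matroid can always be separated, up to finitely many elements, by a partition of finite connectivity.

Finally, we turn to matroid intersection. Two matroids $M_0,M_1$ on a common ground set \emph{satisfy intersection} if some set independent in both has a partition into $I_0$ and $I_1$ such that $\cl_{M_0}(I_0)\cup\cl_{M_1}(I_1)$ is the ground set. Nash-Williams conjectured this for finitary matroids (see \cite{AZ}), and Jo\'o \cite{Joo} proved the countable case of his conjecture. The version for arbitrary matroids \cite{BCint} was refuted in \cite{OAI} using direct sums of the uniform matroids constructed there.\footnote{The preprint \cite{vdZ} announces a proof for arbitrary matroids. That claim is incompatible with \cite{OAI} and with Theorem~\ref{thm:intersection}.} In view of the infinite Menger theorem \cite{AB}, one might expect transversal matroids to behave better. They do not.

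\begin{mainthm}\label{thm:intersection}
There are two transversal matroids on a countable set that do not satisfy intersection. There are also two such planar matroids.
\end{mainthm}

\bigskip
Section~\ref{sec:pre} fixes notation and states the results we quote. Theorem~\ref{thm:compact} and its two corollaries are proved in Section~\ref{sec:axioms}. In Section~\ref{sec:gammoid} we study the graph of intervals and prove Theorem~\ref{thm:gammoid}. Sections~\ref{sec:planar} and~\ref{sec:intersection} contain the proofs of Theorems~\ref{thm:planar} and~\ref{thm:intersection}.

\section{Preliminaries}\label{sec:pre}

We write $I+x$ and $I-x$ for $I\cup\{x\}$ and $I\sm\{x\}$. In a graph, $N(x)$ is the neighbourhood of $x$, and $N[x]:=N(x)+x$.

\begin{defi}[\cite{BDKPW}]
A \emph{matroid} consists of a ground set $E$ and a family of \emph{independent} subsets of $E$ such that:
\begin{enumerate}
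\item[(I1)] the empty set is independent;
\item[(I2)] subsets of independent sets are independent;
\item[(I3)] if $I,B$ are independent, $B$ is maximal and $I$ is not, then $I+x$ is independent for some $x\in B\sm I$;
\item[(IM)] every independent subset of a set $X\se E$ extends to a maximal independent subset of $X$.
\end{enumerate}
\end{defi}

A \emph{circuit} is a minimal dependent set; we use this word also when (IM) is not yet known. We shall need three standard facts about matroids, for which see \cite{BDKPW,BW}.
\begin{enumerate}
\item[(M1)] If $B,B'$ are bases and $B\sm B'$ is finite, then $|B\sm B'|=|B'\sm B|$.
\item[(M2)] If $I$ is independent and $x\in I$, some cocircuit meets $I$ precisely in $x$.
\item[(M3)] Every circuit of $M/P\sm Q$ has the form $C\sm P$ for a circuit $C$ of $M$ avoiding $Q$, and dually for cocircuits.
\end{enumerate}
A set is \emph{almost independent} if it has a cofinite independent subset. By (M1), all its maximal independent subsets are then cofinite in it.

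Let $(X,Y)$ be a partition of the ground set of $M$, and let $B_X$ and $B_Y$ be bases of $M|X$ and $M|Y$. Then $\kappa(X)\in\mathbb N\cup\{\infty\}$ is the number of elements that have to be deleted from $B_X\cup B_Y$ to leave a base of $M$. It depends on none of the choices \cite{BW}. The partition is a \emph{$k$--separation} if $\kappa(X)<k\le|X|,|Y|$. If there is none for any integer $k$, then $M$ is \emph{infinitely connected}.

The planar matroid will be obtained from the following theorem.

\begin{thm}[Bowler and Carmesin {\cite[Theorem 1.4]{BCdet}}]\label{thm:BC}
Let $\mathcal C$ and $\mathcal D$ be families of subsets of a countable set $E$ such that $|C\cap D|$ is finite and different from $1$ for all $C\in\mathcal C$ and $D\in\mathcal D$. Suppose that for every partition $E=P\cup Q\cup\{e\}$ there is a $C\in\mathcal C$ with $e\in C\se P+e$ or a $D\in\mathcal D$ with $e\in D\se Q+e$. Then the minimal non-empty members of $\mathcal C$ and $\mathcal D$ are the circuits and the cocircuits of a matroid.
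\end{thm}

Let $H$ be a bipartite graph with left class $L$. A \emph{matching of} $I\se L$ is a matching $m$ whose left vertices are exactly those in $I$, and $m(x)$ is the partner of $x\in I$. The sets having a matching are the independent sets of the system $M_T(H)$. This system always satisfies (I1)--(I3) \cite[Section 3.2]{ALM}. If it is a matroid, it is called \emph{transversal}. An \emph{$m$--alternating} path or ray starts in $L$ with an edge outside $m$ and has every second edge in $m$. We use the countable marriage theorem in the following weak form.

\begin{thm}[Podewski and Steffens \cite{PS}]\label{thm:PS}
If $H$ is countable, then every dependent set of $M_T(H)$ has a dependent subset $I+x$ with $I$ independent.
\end{thm}

A \emph{dimaze} $(D,B_0)$ is a digraph with a set $B_0$ of sinks, its \emph{exits}. A vertex set is independent in $M_L(D,B_0)$ if it is \emph{linkable} to $B_0$ by disjoint directed paths. If this system is a matroid, it is a \emph{strict gammoid}.

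For a bipartite graph $G$ with classes $V$ and $W$, let $M_L(G)$ be the system of the dimaze with exits $W$ and all edges directed towards $W$. So $I\se V\cup W$ is independent if and only if $I\cap V$ can be matched into $W\sm I$. As observed in \cite{ALM}, we have $M_L(G)=M_T(G^+)$, where $G^+$ has left class $V\cup W$ and, for each $w\in W$, a right vertex $w^+$ adjacent to $w$ and to the neighbours of $w$ in $G$.

\section{Transversal systems and matroid axioms}\label{sec:axioms}

In this section, $H$ is a countable bipartite graph with left class $L$, and independence refers to $M_T(H)$.

\subsection{Tight sets and circuits}

The first two lemmas are variants of familiar facts about critical sets \cite{PS}. For an independent set $I$, let $F(I)$ be the set of right vertices that are covered by every matching of $I$, and let
\[T(I):=\{x\in I: N(x)\se F(I)\}.\]
Both sets increase with $I$.

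\begin{lem}\label{lem:tight}
Let $I$ be independent.
\begin{enumerate}
\item[(i)] For $x\in L\sm I$, the set $I+x$ is dependent if and only if $N(x)\se F(I)$.
\item[(ii)] Every matching of $I$ matches $T(I)$ onto $F(I)$.
\item[(iii)] If $I$ is a maximal independent subset of $Y$, then $F(I')\se F(I)$ for every independent $I'\se Y$, and $C\cap I\se T(I)$ for every circuit $C\se Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (i) is immediate from the definition.

For (ii), let $m$ be a matching of $I$. It suffices to show that $m(x)\notin F(I)$ whenever $x\in I$ has a neighbour $w_0\notin F(I)$. Let $m'$ be a matching of $I$ that misses $w_0$. As long as $w_i$ is covered by $m$, let $x_{i+1}$ be its $m$--partner and put $w_{i+1}:=m'(x_{i+1})$. The $w_i$ are distinct, because $m'$ misses $w_0$. Put $x_0:=x$ and let $j$ be the largest index with $x_j=x$. Rematching $x_i$ to $w_i$ for all $i\ge j$ turns $m$ into a matching of $I$ that misses $m(x)$.

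For (iii), put $I_0:=I\sm T(I)$. By (ii), every matching $m$ of $I$ matches $I_0$ outside $F(I)$, and by (i) we have $N(Y\sm I_0)\se F(I)$. So the restriction of $m$ to $I_0$ can be combined with any matching of a subset of $Y\sm I_0$. Given $w\notin F(I)$, choose $m$ missing $w$; this yields a matching of $I'$ missing $w$. If a circuit $C\se Y$ met $I_0$, then $C\sm I_0$ would have a matching, and hence so would $C$.
\end{proof}

\begin{lem}\label{lem:circuit}
Let $m$ be a matching of $I$, and let $I+x$ be dependent. Let $C$ be the set of left vertices that can be reached from $x$ by $m$--alternating paths.
\begin{enumerate}
\item[(i)] $C$ is the unique circuit in $I+x$, and $I+x-y$ is independent for all $y\in C$.
\item[(ii)] For every infinite $Z\se C$, there are a vertex $u\in C$ and infinitely many $m$--alternating paths from $u$ to $Z$ that are disjoint except at $u$.
\end{enumerate}
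\end{lem}

\begin{proof}
Switching $m$ along a path from $x$ to $y\in C$ gives a matching of $I+x-y$. So every dependent subset of $I+x$ contains $C$. Since $I+x$ is dependent, no $m$--alternating path from $x$ is infinite or ends in an unmatched right vertex. In particular $N(C)\se m(C-x)$. A matching of $C$ could thus be extended by $m$ to $I+x$. Hence $C$ is dependent, and (i) follows.

For (ii), define a digraph on $C$ with an edge from $y$ to $z\ne y$ if $y$ is adjacent to $m(z)$. It has a spanning tree directed away from $x$. This tree contains no ray, as there is no $m$--alternating ray from $x$. Therefore some vertex $u$ has infinitely many children whose subtrees meet $Z$, and these subtrees provide the paths.
\end{proof}

By Theorem~\ref{thm:PS} and Lemma~\ref{lem:circuit}(i), every dependent set contains a circuit.

\subsection{Compact circuits and (IM)}

We first verify (IM) for extensions by a compact set.

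\begin{lem}\label{lem:absorb}
Suppose that $L$ has a Hausdorff topology in which all circuits are compact. If $I$ is independent and $K\se L$ is compact, then $I$ extends to a maximal independent subset of $I\cup K$.
\end{lem}

\begin{proof}
A non-empty countable compact Hausdorff space is homeomorphic to an interval $[0,\alpha]$ of countable ordinals \cite{MS}. We apply induction on $\alpha$. Let $t\in K$ correspond to $\alpha$. Put $I_0:=I+t$ if this set is independent, and $I_0:=I$ otherwise. If $\alpha=0$ we are done, and if $\alpha$ is a successor we apply the induction hypothesis to $I_0$ and $K-t$.

Let $\alpha$ be a limit. Then $K-t$ is the union of a sequence $K_1\se K_2\se\cdots$ of sets that are open in $K$ and correspond to intervals $[0,\alpha_n]$ with $\alpha_n<\alpha$. For $n\ge1$, extend $I_{n-1}$ to a maximal independent subset $I_n$ of $I_{n-1}\cup K_n$. Put $Y:=\bigcup_n I_n$. By maximality, $Y\cap K_n\se I_n$, and for each $x\in K\sm Y$ some $I_n+x$ is dependent. So we are done if $Y$ is independent.

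The set $Y-t$ is independent. Otherwise it contains a circuit $C$. Then $C\cap K$ is a compact subset of $K-t$, so it lies in some $K_n$. Since $Y\sm K\se I$, this gives $C\se I_n$, which is impossible.

Suppose that $Y$ is dependent. Its unique circuit has an element $s\notin I_0$, and $B:=Y-s$ is independent by Lemma~\ref{lem:circuit}(i). So $B$ is a maximal independent subset of $Y$ containing $I$. For $x\in K\sm Y$ and a suitable $n$, Lemma~\ref{lem:tight} gives $N(x)\se F(I_n)\se F(B)$, so $B+x$ is dependent. Hence $B$ is maximal in $I\cup K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Only (IM) is in question. Let $I_0\se X\se L$ with $I_0$ independent, and list $X$ as $x_1,x_2,\dots$. Let $C_n$ be a circuit with $x_n\in C_n\se X$ if there is one, and $C_n:=\{x_n\}$ otherwise. By Lemma~\ref{lem:absorb} we can successively extend $I_{n-1}$ to a maximal independent subset $I_n$ of $I_{n-1}\cup C_n$. Put $B:=\bigcup_n I_n$. If $x_n\notin I_n$, then $I_n+x_n$ is dependent and $x_n\notin B$. So it suffices to show that $B$ is independent.

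By Lemma~\ref{lem:tight}(ii), a matching of $I_n$ matches $T(I_n)\sm T(I_{n-1})$ onto $F(I_n)\sm F(I_{n-1})$. These matchings and a matching of $T(I_0)$ combine to a matching of $T:=\bigcup_n T(I_n)$. Now suppose that $B$ contains a circuit $C$. If $x_n\in C$, then $x_n\in I_n$ and $C_n$ is a circuit, so $x_n\in T(I_n)$ by Lemma~\ref{lem:tight}(iii). Thus $C\se T$, a contradiction.
\end{proof}

To check compactness, we use that a countable space is compact if each of its infinite subsets contains a convergent sequence of distinct points.

\begin{cor}\label{cor:sep}
If no two vertices in $L$ are joined by infinitely many internally disjoint paths of $H$, then $M_T(H)$ is a matroid.
\end{cor}

\begin{proof}
Give $L$ the topology generated by the sets $L\cap\Gamma$, where $\Gamma$ is a component of $H-S$ for a finite set $S$ of vertices. Any two vertices in $L$ are separated by the inner vertices of a maximal family of internally disjoint paths between them, so this topology is Hausdorff. The last vertices of the paths in Lemma~\ref{lem:circuit}(ii) converge to $u$. Hence all circuits are compact.
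\end{proof}

It is conjectured in \cite[Section 2.3]{ALM} that a dimaze defines a matroid provided that every linkable set $I$ extends to a maximal linkable subset of $I\cup B$, for every set $B$ of exits. The following example, which also shows that countability is needed in Corollary~\ref{cor:sep}, refutes this.

\begin{cor}
There is a dimaze that satisfies this condition but does not define a matroid.
\end{cor}

\begin{proof}
Let $V$ and $W$ be the sets of infinite and of finite $0$--$1$ sequences. Let $G$ join each $v\in V$ to its finite initial segments. A subset of $V$ is independent in $M_L(G)$ if and only if it is countable, so (IM) fails.

In $G^+$, the elements of $W$ have degree $1$, and two elements of $V$ are separated by their finitely many common neighbours. By Corollary~\ref{cor:sep}, the restriction of $M_L(G)$ to any countable set is a matroid. This applies to $I\cup B$ whenever $I$ is linkable and $B\se W$.
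\end{proof}

\section{An infinitely connected strict gammoid}\label{sec:gammoid}

\subsection{A graph of intervals}

For $n\ge1$ and $0<i<5^n$, let $e(n,i)\se(0,1)$ be the closed interval with centre $i/5^n$ and radius $3/5^{n+1}$. Its \emph{level} is $n$. Let $E$ be the set of these intervals. Let $V$ consist of those with $i$ even, and $W$ of those with $i$ odd.

The endpoints of $e(n,i)$ are the reduced fractions $(5i\pm3)/5^{n+1}$, so no two members of $E$ share an endpoint. From now on, $G$ is the graph on $E$ in which two intervals are adjacent if they meet and neither contains the other. Equivalently, one of them contains exactly one endpoint of the other; this then holds both ways round.

\begin{lem}\label{lem:G}
The graph $G$ is bipartite with classes $V$ and $W$. Moreover:
\begin{enumerate}
\item[(G1)] for each $\varepsilon>0$, only finitely many vertices have length at least $\varepsilon$;
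\item[(G2)] an endpoint of $x\in E$ lies in infinitely many neighbours of $x$, but in only finitely many members of the class of $x$;
\item[(G3)] $G-S$ is connected for every finite $S\se E$.
\end{enumerate}
\end{lem}

\begin{proof}
(G1) is clear. Two intervals $e(n,i)$ and $e(n,j)$ are adjacent exactly if $|i-j|=1$, so each level induces a path alternating between $V$ and $W$.

Let $t$ be an endpoint of $e(n,i)$, and let $m>n$. Then $t$ is the centre of $e(m,j)$ for $j=(5i\pm3)5^{m-n-1}$, and no other interval of level $m$ contains $t$. The interval $e(m,j)$ is adjacent to $e(n,i)$, and $j\not\equiv i\pmod 2$. Every edge between different levels arises in this way. So $G$ is bipartite and (G2) holds. Any two vertices have neighbours on a common level that avoids $S$, which gives (G3).
\end{proof}

We say that a sequence of distinct vertices \emph{converges} to a point if their endpoints do. By (G1), every infinite subset of $E$ contains such a sequence. Each neighbour of $x$ contains an endpoint of $x$, so a sequence in $N(x)$ can converge only to an endpoint of $x$. In particular, two vertices have only finitely many common neighbours.

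Let $\Psi$ be the set of endpoints of members of $V$. The next notions are central to both constructions.

\begin{defi}
Let $X\se W$. An open interval $J$ is \emph{$X$--rich} if every point of $\Psi\cap J$ lies in infinitely many members of $X$. A vertex $v\in V$ is \emph{$X$--free} if it has an endpoint in an $X$--rich interval. We write $V_X$ for the set of vertices in $V$ that are not $X$--free. An \emph{$X$--gate} is a point that lies in only finitely many members of $X\cup V_X$.
\end{defi}

\begin{lem}\label{lem:gate}
For every $X\se W$, the $X$--gates are dense in $[0,1]$.
\end{lem}

\begin{proof}
Let $J\se(0,1)$ be an open interval. If $J$ is not $X$--rich, then some $t\in\Psi\cap J$ lies in only finitely many members of $X$. By (G2), it lies in only finitely many members of $V$, so it is an $X$--gate.

If $J$ is $X$--rich, let $t\in J$ be an endpoint of a member of $W$. By (G2), it lies in only finitely many members of $W$. By (G1), all but finitely many of the members of $V$ containing $t$ are contained in $J$, and these are $X$--free. So again $t$ is an $X$--gate.
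\end{proof}

\subsection{Connectivity}

Infinite connectivity depends only on the fundamental circuits of one base.

\begin{lem}\label{lem:conn}
Let $M$ be a matroid on $E$ in which $W$ is a base and $N[v]$ is a circuit for every $v\in V$. Then $M$ is infinitely connected.
\end{lem}

\begin{proof}
Let $v_1w_1,\dots,v_kw_k$ be an induced matching in $G$, with $v_i\in V$. Exchanging $w_i$ for $v_i$ leaves the other circuits $N[v_j]$ as fundamental circuits. Hence
\begin{equation}\label{eq:base}
(W\sm\{w_1,\dots,w_k\})\cup\{v_1,\dots,v_k\}\ \text{ is a base.}
\end{equation}
Let $(X,Y)$ be a partition of $E$.

Suppose that one side, say $X$, is finite. Degrees in $G$ are infinite and common neighbourhoods are finite. So each of $X\cap V$ and $X\cap W$ is one side of an induced matching whose other side avoids $X$. By \eqref{eq:base}, there are a base containing $X$ and a base avoiding $X$. Thus $\kappa(X)=|X|$, and $(X,Y)$ is not a $k$--separation for any $k$.

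Suppose now that $X$ and $Y$ are infinite. By (G3) there is an infinite matching between them. By symmetry we may assume that its edges are $v_iw_i$ with $v_i\in X\cap V$ and $w_i\in Y\cap W$. Passing to a subsequence, we may assume that the $v_i$ and the $w_i$ converge to a point which is not an endpoint of any of them. Then they induce a locally finite subgraph of $G$, so a further subsequence is an induced matching. For each $k$, the set $(W\cap X)\cup\{v_1,\dots,v_k\}$ is independent by \eqref{eq:base}. Extend it to a base $B_X$ of $M|X$, and extend $W\cap Y$ to a base $B_Y$ of $M|Y$. Then $B_X\cup B_Y$ contains the base $W$ and at least $k$ further elements. Hence $\kappa(X)=\infty$.
\end{proof}

\subsection{The circuits of the dimaze}

It remains to show that $M_L(G)=M_T(G^+)$ is a matroid.

\begin{lem}\label{lem:freeL}
Let $X\se W$. No circuit of $M_L(G)$ that avoids $X$ contains an $X$--free vertex.
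\end{lem}

\begin{proof}
Suppose that a circuit $C$ avoids $X$ and that $v_0\in C$ has an endpoint in an $X$--rich interval $J$. Let $m$ be a matching of $C-v_0$ in $G^+$. We construct an $m$--alternating path $v_0w_1^+v_1w_2^+\cdots$ in which each $v_i$ is a member of $V$ with an endpoint in $J$.

Given $v_i$, that endpoint lies in infinitely many members of $X$. Choose one of them, $w_{i+1}$, that has not been used before, is contained in $J$ and is shorter than $v_i$. It is adjacent to $v_i$. If $w_{i+1}^+$ is unmatched, stop. Otherwise let $v_{i+1}$ be its partner. Since $w_{i+1}\notin C$, this partner is a neighbour of $w_{i+1}$ in $G$, so it has an endpoint in $w_{i+1}\se J$.

Switching $m$ along the resulting path or ray gives a matching of $C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gammoid}]
Let $\Omega$ be the quotient of $[0,1]$ in which the two endpoints of each member of $E$ are identified. By (G1), this equivalence relation is closed in $[0,1]^2$, so $\Omega$ is Hausdorff. We regard $E$ as a subspace of $\Omega$ and show that every circuit $C$ of $M_L(G)$ is compact.

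Put $X:=W\sm C$. Then $C\cap V\se V_X$ by Lemma~\ref{lem:freeL}. Let $Z\se C$ be the set of terms of a sequence of distinct vertices converging to a point $t\in[0,1]$. It suffices to show that $t$ is an endpoint of some $u\in C$, because the sequence then converges to $u$ in $\Omega$.

As $W$ is independent, we can choose $x\in C\cap V$. Let $m$ be a matching of $C-x$ in $G^+$. Lemma~\ref{lem:circuit}(ii) gives a vertex $u\in C$ and infinitely many $m$--alternating paths from $u$ to $Z$, disjoint except at $u$. Let $uw_1^+y_1\cdots w_k^+y_k$ be one of them. The elements of $W$ have degree $1$ in $G^+$, so $u,y_1,\dots,y_{k-1}\in V$. If $y_i\in V$, then $w_i\notin C$, since otherwise $m$ would match $w_i$ to $w_i^+$. If $y_k\in W$, then $y_k=w_k$. Thus we obtain infinitely many paths in $G$ from $u$ to $Z$, disjoint except at $u$, whose inner vertices lie in $X\cup V_X$.

We may assume that the second vertices of these paths all contain the same endpoint $s$ of $u$. Suppose that $s\ne t$, and use Lemma~\ref{lem:gate} to find an $X$--gate $g$ strictly between $s$ and $t$. On each path, the union of the vertices other than $u$ is an interval containing $s$. For all but finitely many paths, the last vertex lies strictly on the same side of $g$ as $t$, so some inner vertex contains $g$. This is impossible for an $X$--gate. Hence $t=s$, and $C$ is compact.

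By Theorem~\ref{thm:compact}, $M_L(G)$ is a matroid. It is both a strict gammoid and a transversal matroid. The set $W$ is a base with fundamental circuits $N[v]$, so Lemma~\ref{lem:conn} completes the proof.
\end{proof}

\section{An infinitely connected planar matroid}\label{sec:planar}

We now replace matchings by sums modulo $2$. As in the $\Psi$--matroids of \cite{BCdet}, the possible limit points are divided between the circuits and the cocircuits. Here they are points of $[0,1]$ rather than ends of a graph.

\subsection{Cycles and cocycles}

For $S\se E$, let $\partial S$ be the closure of the set of endpoints of members of $S$. Call $A\se V$ \emph{admissible} if $\partial A\se\Psi$, and call $B\se W$ \emph{admissible} if $\partial B\cap\Psi=\emptyset$. Subsets and finite unions of admissible sets in the same class are admissible, and so are single vertices.

Let $A\se V$ and $B\se W$ be admissible. The compact sets $\partial A$ and $\partial B$ have some distance $\delta>0$. Both ends of an $A$--$B$ edge meet $\partial A$ and $\partial B$, so they have length at least $\delta$. By (G1),
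\begin{equation}\label{eq:finite}
\text{there are only finitely many edges between $A$ and $B$.}
\end{equation}
In particular, for an admissible subset $S$ of either class we may define
\[\wh S:=\{z\in E: |N[z]\cap S|\text{ is odd}\}.\]
This is the sum modulo $2$ of the sets $N[x]$ with $x\in S$. The sets $\wh A$ for admissible $A\se V$ are the \emph{cycles}. The sets $\wh B$ for admissible $B\se W$ are the \emph{cocycles}. Note that $\wh A\cap V=A$ and $\wh B\cap W=B$.

\begin{lem}\label{lem:even}
A cycle and a cocycle meet in a finite and even number of elements.
\end{lem}

\begin{proof}
The set $\wh A\cap\wh B$ consists of the vertices of odd degree in the graph formed by the $A$--$B$ edges. This graph is finite by \eqref{eq:finite}.
\end{proof}

Next comes the counterpart of Lemma~\ref{lem:freeL}.

\begin{lem}\label{lem:freeP}
Let $X\se W$. No cycle that avoids $X$ contains an $X$--free vertex.
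\end{lem}

\begin{proof}
Let $v_1\in V$ have an endpoint in an $X$--rich interval $J$. By Lemma~\ref{lem:even}, it suffices to find $B\se X$ such that $B+v_1$ is a cocycle. Enumerate $V$ as $v_1,v_2,\dots$. We construct finite sets $\emptyset=B_0\se B_1\se\cdots\se X$ and open sets $J=O_0\supseteq O_1\supseteq\cdots$ such that, for $i\ge1$:
\begin{enumerate}
\item[(a)] the members of $B_i\sm B_{i-1}$ are contained in $O_{i-1}$;
\item[(b)] $|N(v_i)\cap B_i|$ is odd if $i=1$ and even otherwise;
\item[(c)] the closure of $O_i$ contains no endpoint of $v_i$;
\item[(d)] every $v_j\in N(B_i)$ with $j>i$ has an endpoint in $O_i$.
\end{enumerate}

Put $B_i:=B_{i-1}$ if this satisfies (b). Otherwise $i=1$ or $v_i\in N(B_{i-1})$, so $v_i$ has an endpoint $t\in O_{i-1}$. As $J$ is $X$--rich, there is a $w\in X\sm B_{i-1}$ with $t\in w\se O_{i-1}$ that is shorter than $v_i$. Put $B_i:=B_{i-1}+w$. Then (a) and (b) hold, and every neighbour of $w$ has an endpoint in $w\se O_{i-1}$.

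In either case, every $v_j\in N(B_i)$ with $j>i$ has an endpoint in $O_{i-1}$. The endpoints of members of $N(B_i)$ accumulate only at endpoints of members of $B_i$, and hence not at those of $v_i$. So we achieve (c) and (d) by deleting from $O_{i-1}$ small closed neighbourhoods of the two endpoints of $v_i$.

Put $B:=\bigcup_i B_i$. The members of $B\sm B_i$ are contained in $O_i$. By (c), none of them is adjacent to $v_i$, and $\partial B$ contains no endpoint of $v_i$. So $B$ is admissible, and $\wh B=B+v_1$ by (b).
\end{proof}

\subsection{Proof of the matroid axioms}

For $p\in\Psi$, let $Z_n(p)$ be the set of vertices contained in $[p-1/n,\,p+1/n]$. The main step is to show that approximate cycles can be spliced together at gates.

\begin{lem}\label{lem:limit}
Let $p\in\Psi$ and $e\in R\se E$. Suppose that for every $n$ there is a cycle $C_n$ with $e\in C_n\se R\cup Z_n(p)$. Then there is a cycle $C$ with $e\in C\se R$.
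\end{lem}

\begin{proof}
Put $J_n:=[p-1/n,\,p+1/n]$, $Z_n:=Z_n(p)$ and $X:=W\sm R$. Let $U$ be the set of those members of $V\cap R$ that belong to $V_X$ or contain $p$. By (G2), every $X$--gate lies in only finitely many members of $U\cup X$.

\begin{clm}\label{clm:local}
Let $K\se[0,1]-p$ be compact. For all large $n$, every member of $C_n$ that meets $K$ belongs to $U\cup(W\cap R)$.
\end{clm}

\begin{proof}
For large $n$, the interval $J_n$ avoids $K$ and, by (G1), every vertex meeting both $K$ and $J_n$ contains $p$. Let $z\in C_n$ meet $K$. Then $z\notin Z_n$, so $z\in R$. Suppose that $z\in V\sm U$. Then $z$ is $X$--free and disjoint from $J_n$, so it has an endpoint in an $X$--rich interval disjoint from $J_n$. This interval is also $(X\sm Z_n)$--rich. As $C_n$ avoids $X\sm Z_n$, this contradicts Lemma~\ref{lem:freeP}.
\end{proof}

By Lemma~\ref{lem:gate}, there are open intervals $O_1\supseteq O_2\supseteq\cdots$ containing $p$ whose lengths tend to $0$ and whose endpoints are $X$--gates. Put $O_0:=\mathbb R$. Partition $U$ into the sets
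\[U_k:=\{u\in U: u\se O_k,\ u\not\se O_{k+1}\},\qquad k\ge0,\]
and put $A_{n,k}:=C_n\cap U_k$. These sets are admissible.

\begin{clm}\label{clm:values}
For fixed $k$, the set $\wh{A_{n,k}}\cap(X+e)$ takes only finitely many values as $n$ varies.
\end{clm}

\begin{proof}
Let $S$ be the finite set of members of $U\cup X$ that contain an endpoint of $O_k$ or of $O_{k+1}$. Let $n$ be so large that Claim~\ref{clm:local} holds for $K:=[0,1]\sm O_{k+1}$. It suffices to show that, for each $z\in X\sm S$, the parity of $|N(z)\cap A_{n,k}|$ is determined by $C_n\cap S$.

If $z\se O_{k+1}$ or $z\cap O_k=\emptyset$, then all neighbours of $z$ in $U_k$ belong to $S$, and we are done. Otherwise $z\se O_k\sm O_{k+1}$. Then $z\notin C_n$ by Claim~\ref{clm:local}, so $z$ has an even number of neighbours in $C_n$. These belong to $U$ by the same claim, and hence to $U_k\cup S$. So $|N(z)\cap A_{n,k}|$ has the parity of $|N(z)\cap C_n\cap(S\sm U_k)|$.
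\end{proof}

By a diagonal argument, there is an infinite set $\Lambda$ of indices along which, for every $k$, the set in Claim~\ref{clm:values} is eventually constant. Choose an index $n(k)$ at which this constant value is attained, and put
\[A:=\bigcup_{k\ge0}A_{n(k),k}.\]
As the $O_k$ shrink to $p$, we have $\partial A\se\{p\}\cup\bigcup_k\partial A_{n(k),k}\se\Psi$. So $\wh A$ is a cycle.

Let $z\in X+e$. Some finite set $K$ not containing $p$ meets every member of $N[z]\cap V$: take the endpoints of $z$ if $z\in W$, and a point of $z$ other than $p$ if $z\in V$. Therefore $N[z]$ meets only finitely many of the $U_k$, and $N[z]\cap V\cap C_n\se U$ for large $n$ by Claim~\ref{clm:local}. For all large $n\in\Lambda$ we obtain
\[|N[z]\cap A|\equiv\sum_k|N[z]\cap A_{n,k}|=|N[z]\cap V\cap C_n|\pmod 2,\]
so $z\in\wh A$ if and only if $z\in C_n$. Hence $\wh A$ contains $e$ and avoids $X$. Since $A\se R$, it is the required cycle.
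\end{proof}

\begin{lem}\label{lem:paint}
For every partition $E=P\cup Q\cup\{e\}$, there is a cycle $C$ with $e\in C\se P+e$ or a cocycle $D$ with $e\in D\se Q+e$.
\end{lem}

\begin{proof}
Suppose that $R_0:=P+e$ contains no cycle through $e$. Enumerate $\Psi$ as $p_1,p_2,\dots$. By Lemma~\ref{lem:limit}, we can successively choose $n_i$ so that $R_i:=R_{i-1}\cup Z_{n_i}(p_i)$ contains no cycle through $e$. Put $R:=\bigcup_iR_i$. For each $v\in V$, some $R_i$ contains all but finitely many members of $N[v]$.

We look for a set $D$ with $e\in D\se(E\sm R)+e$ such that $|D\cap N[v]|$ is even for all $v\in V$. This is a system of linear equations over $\mathbb F_2$, with one unknown for each element of $E\sm R$ and finitely many unknowns in each equation. If it has no solution, then finitely many of the equations sum to $0=1$. This means that there is a finite $A\se V$ with $e\in\wh A\se R$. Some $R_i$ contains all but finitely many members of $\wh A$, so some $R_j$ contains the cycle $\wh A$, a contradiction.

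Thus $D$ exists, and $D\se Q+e$. Put $B:=D\cap W$. As $D-e$ avoids $Z_{n_i}(p_i)$, (G1) shows that $p_i\notin\partial B$ for all $i$. So $B$ is admissible, and the parity conditions say that $D=\wh B$.
\end{proof}

By Lemmas~\ref{lem:even} and~\ref{lem:paint} and Theorem~\ref{thm:BC}, the minimal non-empty cycles and cocycles are the circuits and cocircuits of a tame matroid $M_P$ on $E$. Every non-empty cycle is dependent in $M_P$, by (M2) and Lemma~\ref{lem:even}.

\subsection{Planarity}

We start with the correspondence of de Fraysseix \cite{dF} between bipartite circle graphs and plane graphs.

\begin{lem}\label{lem:plane}
For every finite $S\se E$ there is a planar graph $\Gamma_S$ with edge set $S$ in which $W\cap S$ is a spanning tree, and the fundamental cycle or cut of each $x\in S$ is $N[x]\cap S$.
\end{lem}

\begin{proof}
Draw a semicircle with diameter $x$ for each $x\in S$, above the real line if $x\in V$ and below it if $x\in W$. No two of these meet, since $G$ is bipartite. Place a vertex in each of the regions into which the semicircles cut the lower half-plane. Let $w\in W\cap S$ join the two regions bordering on its semicircle; these edges form a tree. Let $v\in V\cap S$ run along its semicircle and continue from each of its endpoints to the vertex of the region below that point. This can be done without crossings. A tree edge $w$ separates the ends of the edge $v$ precisely if the interval $w$ contains exactly one endpoint of the interval $v$.
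\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
The only non-empty cycle in $W+v$ is $N[v]$. So $W$ is a base of $M_P$ with these fundamental circuits, and $M_P$ is infinitely connected by Lemma~\ref{lem:conn}.

Let $M'$ be a minor of $M_P$ with finite ground set $Z$. By (M3), the circuits and cocircuits of $M'$ are the intersections with $Z$ of cycles $\wh{A_1},\dots,\wh{A_r}$ and cocycles $\wh{B_1},\dots,\wh{B_s}$ such that $\wh{A_i}\cap\wh{B_j}\se Z$ for all $i,j$. The sets
\[A:=(Z\cap V)\cup\bigcup_iA_i\qquad\text{and}\qquad B:=(Z\cap W)\cup\bigcup_jB_j\]
are admissible. Let $S$ consist of $Z$ and the ends of all $A$--$B$ edges of $G$. This set is finite by \eqref{eq:finite}. Put
\[C_i:=\wh{A_i\cap S}\cap S\qquad\text{and}\qquad D_j:=\wh{B_j\cap S}\cap S.\]
Then $C_i$ lies in the cycle space of $\Gamma_S$, and $D_j$ is a cut of $\Gamma_S$. By the choice of $S$, the sets $C_i$ and $\wh{A_i}$ agree on $S\cap(V\cup B)$, and $D_j$ and $\wh{B_j}$ agree on $S\cap(W\cup A)$. In particular, both pairs agree on $Z$. As $C_i\cap D_j\se A\cup B$, we also get $C_i\cap D_j\se\wh{A_i}\cap\wh{B_j}\se Z$.

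In $\Gamma_S$, contract the edges of $\bigcup_iC_i\sm Z$ and delete all other edges outside $Z$. This gives a planar graph $\Gamma$ with edge set $Z$. Every circuit of $M'$ lies in the cycle space of $\Gamma$, and every cocircuit of $M'$ is a cut of $\Gamma$. By the first fact, each dependent set of $M'$ contains a cycle of $\Gamma$. By the second fact and (M2), no independent set of $M'$ does. So $M'$ is the cycle matroid of $\Gamma$.
\end{proof}

\section{Matroid intersection}\label{sec:intersection}

In this section $M$ is either $M_L(G)$ or $M_P$. Let $X_0$ and $X_1$ be the infinite sets of members of $W$ contained in $[0,1/3]$ and in $[2/3,1]$, respectively.

\begin{lem}\label{lem:almost}
Let $P\se E$. If $P\sm X_0$ and $P\sm X_1$ are independent in $M$, then $P$ is almost independent.
\end{lem}

\begin{proof}
Put $X:=W\sm P$ and choose an $X$--gate $t\in(1/3,2/3)$. Let $S$ be the finite set of members of $X\cup V_X$ containing $t$, and put $W':=(P\cup S)\cap W$. Let $A_0$ and $A_1$ be the sets of members of $P\cap V_X$ lying to the left and to the right of $t$, respectively. Then $N(A_j)$ avoids $X_{1-j}$. Also $N(A_0)\cap N(A_1)\se W'$, since a vertex in this intersection contains $t$.

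The set $A_j\cup(W'\sm X_{1-j})$ is almost independent, as it lies in $(P\sm X_{1-j})\cup S$. Extending $W'\sm X_{1-j}$ to a maximal independent subset of it, we find a cofinite $A_j'\se A_j$ such that $A_j'\cup(W'\sm X_{1-j})$ is independent.

We claim that $I:=A_0'\cup A_1'\cup W'$ is independent. If $M=M_L(G)$, then each $A_j'$ can be matched into $W\sm W'$, and the two matchings are disjoint. If $M=M_P$, suppose that $I$ contains a non-empty cycle $\wh A$, and choose $j$ with $A\cap A_j'\ne\emptyset$. No vertex of $W\sm W'$ has neighbours in both $A_0'$ and $A_1'$. So the non-empty cycle $\wh{A\cap A_j'}$ lies in $A_j'\cup(W'\sm X_{1-j})$, a contradiction.

Now $P\sm I$ consists of $X$--free vertices and a finite set $F$. By Lemma~\ref{lem:freeL} or Lemma~\ref{lem:freeP}, a circuit in $P\sm F$ contains no $X$--free vertex, so it would lie in $I$. Hence $P\sm F$ is independent.
\end{proof}

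\begin{proof}[Proof of Theorem~\ref{thm:intersection}]
For $j=0,1$, put $M_j:=M/X_j\sm X_{1-j}$. If $M=M_P$, these minors are planar. If $M=M_L(G)$, they are transversal: $M_j$ is presented by the graph obtained from $G^+$ by deleting $X_0\cup X_1$ and the vertices $w^+$ with $w\in X_j$.

Suppose that $M_0$ and $M_1$ satisfy intersection, witnessed by $I=I_0\cup I_1$. Then $X_0\cup I$ and $X_1\cup I$ are independent in $M$. By Lemma~\ref{lem:almost}, the set $X_0\cup I\cup X_1$ is almost independent. Moreover, $E$ has a partition $(E_0,E_1)$ with
\[X_j\cup I_j\se E_j\se\cl_M(X_j\cup I_j)\qquad(j=0,1).\]
Thus $X_j\cup I_j$ is a base of $M|E_j$, and $\kappa(E_0)$ is finite. As $E_0$ and $E_1$ are infinite, they form a $k$--separation for $k=\kappa(E_0)+1$. But $M$ is infinitely connected.
\end{proof}

Both of our constructions use countability in an essential way. We do not know whether an uncountable gammoid or an uncountable tame matroid can be infinitely connected.

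\begin{thebibliography}{99}
\bibitem{ALM} H.~Afzali, H.-F.~Law and M.~M\"uller, Infinite strict gammoids, arXiv:1310.6644 (2013). Journal version: Infinite gammoids, \emph{Electron. J. Combin.} 22 (2015). Section numbers refer to the 2013 preprint.

\bibitem{AB} R.~Aharoni and E.~Berger, Menger's theorem for infinite graphs, \emph{Invent. Math.} 176 (2009), 1--62.

\bibitem{AZ} R.~Aharoni and R.~Ziv, The intersection of two infinite matroids, \emph{J. London Math. Soc.} 58 (1998), 513--525.

\bibitem{BCdet} N.~Bowler and J.~Carmesin, Infinite matroids and determinacy of games, arXiv:1301.5980 (2013).

\bibitem{BCint} N.~Bowler and J.~Carmesin, Matroid intersection, base packing and base covering for infinite matroids, \emph{Combinatorica} 35 (2015), 153--180.

\bibitem{BCex} N.~Bowler and J.~Carmesin, An excluded minors method for infinite matroids, \emph{J. Combin. Theory Ser. B} 128 (2018), 104--113.

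\bibitem{BCC} N.~Bowler, J.~Carmesin and R.~Christian, Infinite graphic matroids, \emph{Combinatorica} 38 (2018), 305--339.

\bibitem{BG} N.~Bowler and S.~Geschke, Self-dual uniform matroids on infinite sets, \emph{Proc. Amer. Math. Soc.} 144 (2016), 459--471.

\bibitem{BDKPW} H.~Bruhn, R.~Diestel, M.~Kriesell, R.~Pendavingh and P.~Wollan, Axioms for infinite matroids, \emph{Adv. Math.} 239 (2013), 18--46.

\bibitem{BW} H.~Bruhn and P.~Wollan, Finite connectivity in infinite matroids, \emph{European J. Combin.} 33 (2012), 1900--1912.

\bibitem{dF} H.~de Fraysseix, Local complementation and interlacement graphs, \emph{Discrete Math.} 33 (1981), 29--35.

\bibitem{Joo} A.~Jo\'o, Proof of Nash-Williams' intersection conjecture for countable matroids, \emph{Adv. Math.} 380 (2021), 107608.

\bibitem{MS} S.~Mazurkiewicz and W.~Sierpi\'nski, Contribution \`a la topologie des ensembles d\'enombrables, \emph{Fund. Math.} 1 (1920), 17--27.

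\bibitem{OP} Open problems about infinite matroids, day V, \url{https://www.math.uni-hamburg.de/home/bowler/OP5.pdf}.

\bibitem{OAI} OpenAI, A counterexample to the infinite matroid packing/covering conjecture, preprint (September 2026), \url{https://github.com/openai/math}.

\bibitem{PS} K.-P.~Podewski and K.~Steffens, Injective choice functions for countable families, \emph{J. Combin. Theory Ser. B} 21 (1976), 40--46.

\bibitem{ST} N.\,L.\,D.~Sintiari and N.~Trotignon, (Theta, triangle)-free and (even hole, $K_4$)-free graphs. Part 1: Layered wheels, \emph{J. Graph Theory} 97 (2021), 475--509.

\bibitem{vdZ} D.~van der Zypen, The matroid intersection conjecture, arXiv:2607.08802 (2026).
\end{thebibliography}

\end{document}
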